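\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\gp}{\Gamma\mathcal{G}}
\newcommand{\ut}{\underline{t}}

\title{Degrees and coefficient rings of linear graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

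\begin{document}

\begin{abstract}
We determine the optimal degree in which graph products of subgroups of $\GL_n$ over a given finite graph are linear, for all $n$ at least the number of vertices. The answer is exact for subgroups without scalars. For arbitrary subgroups it is exact up to an error independent of $n$, and its growth rate is the fractional Haemers bound of the complement graph. We also characterize the graph products, over graphs of any cardinality, that are linear in characteristic zero. Finally, we show that finite graph products preserve linearity over every finitely generated commutative domain containing a transcendental element, with no variables adjoined. These results strengthen a theorem of Berlai and de la Nuez in three directions.
\end{abstract}

\maketitle

\section{Introduction}

Nisnevich \cite{Nis} proved that the free product of two subgroups of $\GL_n(k)$ embeds in $\GL_{n+1}(K)$ for some extension $K$ of the field $k$; see also Wehrfritz \cite{Weh} and Shalen \cite{Sha}. Their direct product embeds in $\GL_{2n}(k)$. Both are instances of Green's graph products \cite{Green}. For a non-empty simplicial graph $\Gamma=(V,E)$ and groups $\mathcal G=\{G_v\}_{v\in V}$, the \emph{graph product} $\gp$ is obtained from $\ast_{v\in V}G_v$ by making $G_v$ and $G_w$ commute whenever $\{v,w\}\in E$.

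Addressing a problem of Hsu and Wise \cite{HW}, Berlai and de la Nuez \cite{BN} showed that if $\Gamma$ is finite and the $G_v$ are linear over a domain $R$, then $\gp$ is linear over a polynomial ring $R[\ut]$ in finitely many variables. We ask how small the degree can be, when the graph may be infinite, and whether the variables are needed.

\smallskip
The degree is governed by the following invariant. An \emph{$n$-frame of degree $N$} for $\Gamma$ over a domain $R$ is a family of matrices $I_v\in\Mat_{N\times n}(R)$ and $J_v\in\Mat_{n\times N}(R)$, for $v\in V$, such that
\[
J_vI_v=1,\qquad\text{and for }v\neq w:\quad J_vI_w=0\iff\{v,w\}\in E.
\]
Fix a characteristic $p\geq0$. Let $\mu_n=\mu_n(\Gamma;p)$ be the least degree of an $n$-frame over a field of characteristic $p$, or $\infty$ if there is none. We have $\mu_n\leq n\mu_1$, and $\mu_1\leq|V|$ if $\Gamma$ is finite. A matrix group is \emph{scalar-free} if the identity is its only scalar matrix. Centreless subgroups of $\GL_n(k)$ are scalar-free, and every subgroup of $\GL_n$ becomes scalar-free under the standard inclusion in $\GL_{n+1}$.

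\begin{thmx}\label{thm:degree}
Let $\Gamma$ be any graph, $k$ an algebraically closed field of characteristic $p$, and $n\geq2$.
\begin{enumerate}[(1)]
\item If $\mu_n<\infty$, then every graph product over $\Gamma$ of scalar-free subgroups of $\GL_n(k)$ embeds in $\GL_{\mu_n}(K)$ for some extension $K$ of $k$.
\item There is a finite scalar-free $H\leq\GL_n(k)$ such that the graph product over $\Gamma$ of copies of $H$ has no faithful representation in characteristic $p$ of degree less than $\min\{\mu_n,n^2\}$.
\end{enumerate}
In particular, the degree $\mu_n$ in \textup{(1)} is optimal whenever $n\geq\mu_1$, and so whenever $n\geq|V|$.
\end{thmx}

For a graph without edges $\mu_n=n$, and we recover Nisnevich's theorem. For a finite tree other than a star, with $p=0$ and $n\geq3$, the optimal degree is $2n+1$, whatever the size of the tree. By comparison, each coordinate in the construction of \cite{BN} is used by at most two vertex groups, so the degree there is at least $n|V|/2$. Our construction also works over any domain $R$. There it embeds a finite graph product of subgroups of $\GL_n(R)$ in $\GL_{\chi n+|V|}(R[\ut])$, where $\chi$ is the chromatic number of $\Gamma$.

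When scalars are allowed, the optimal degree changes by a bounded amount. Its growth rate is the fractional Haemers bound $\mathcal H_f$ of the complement graph $\overline\Gamma$, an upper bound for Shannon capacity due to Blasiak \cite{Bla} and studied by Bukh and Cox \cite{BC}.

\begin{corx}\label{cor:complex}
Let $\Gamma$ be finite. Let $d_n$ be the least $N$ such that every graph product over $\Gamma$ of subgroups of $\GL_n(\C)$ embeds in $\GL_N(\C)$. Then
\[
\mu_n(\Gamma;0)\leq d_n\leq\mu_n(\Gamma;0)+|V|\quad\text{for }n\geq\max\{2,|V|\},
\qquad
\lim_{n\to\infty}\frac{d_n}{n}=\mathcal H_f(\overline\Gamma;\C).
\]
The limit is the clique number if $\Gamma$ is perfect, and is $5/2$ if $\Gamma$ is a pentagon.
\end{corx}

We turn to infinite graphs. Koberda \cite{Kob} recently characterized the right-angled Artin groups on countable graphs that are linear over $\mathbb R$. We give a criterion for arbitrary vertex groups and arbitrary graphs. Two vertices are \emph{twins} if they have the same star. Deleting trivial vertex groups, and then replacing each class of twins by one vertex carrying the restricted direct product of their groups, does not change $\gp$. So the next theorem covers every graph product when $p=0$. Call a group \emph{additive} if it embeds in the additive group of a field of characteristic $p$. This means torsion-free abelian for $p=0$, and abelian of exponent dividing $p$ otherwise.

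\begin{thmx}\label{thm:infinite}
Let $\Gamma$ be any graph without twins, and let the $G_v$ be non-trivial groups. If $p>0$, assume that every $G_v$ which is an abelian $p$-group has exponent $p$. Then $\gp$ is linear over a field of characteristic $p$ if and only if both of the following hold.
\begin{enumerate}[(i)]
\item The $G_v$ have faithful representations of bounded degree over fields of characteristic $p$.
\item There is a matrix $(c_{vw})_{v,w\in V}$ of finite rank over a field of characteristic $p$ such that, for $v\neq w$, we have $c_{vw}=0$ exactly when $\{v,w\}\in E$, and such that $c_{vv}\neq0$ whenever $G_v$ is not additive.
\end{enumerate}
\end{thmx}

Lastly, we consider the ring. Danciger, Gu\'eritaud and Kassel \cite{DGK} proved that free products preserve linearity over $\Z$. Tsouvalas \cite{Tso} proved the same for polynomial rings $A[t]$. Both proofs use that the ring is discrete for some non-trivial absolute value, which already fails for $\F_p[t,t^{-1}]$. We need no such hypothesis, and we treat all finite graphs.

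\begin{thmx}\label{thm:ring}
Let $R$ be a commutative domain which is finitely generated as an algebra over a subring $A$, and is not algebraic over $A$. Then every graph product of finitely many groups linear over $R$ is linear over $R$.
\end{thmx}

The vertex groups need not be finitely generated. The case $R=A[t]$ shows that, for commutative domains, one variable suffices in the theorem of \cite{BN}. For finitely generated groups we can drop the finiteness assumption on the ring.

\begin{corx}\label{cor:fg}
Let $R$ be a commutative domain containing an element transcendental over its prime ring. Then the class of finitely generated groups linear over $R$ is closed under finite graph products. In positive characteristic the hypothesis on $R$ is also necessary.
\end{corx}

Theorem \ref{thm:degree} does not determine the optimal degree when $n$ is small compared with $\mu_1$, and Corollary \ref{cor:fg} says nothing about subrings of $\overline\Q$. In particular we cannot answer the following question, which should be compared with the problems on irreducible discrete groups in \cite{BFML}.

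\begin{quex}
Is $\SL_3(\Z[1/2])\ast\Z$ linear over $\overline\Q$?
\end{quex}

\section{Preliminaries}

Domains have $1\neq0$ and need not be commutative unless we say so. Indeterminates are central. Any set of fields of the same characteristic embeds in a common field, and we use this without comment.

We write $\link(v)$ for the set of neighbours of $v$, and $\st(v)=\link(v)\cup\{v\}$. If $v\neq w$ are not adjacent, then $G_v\ast G_w$ is a retract of $\gp$, and so a subgroup. A word $g_1\cdots g_m$ with $g_i\in G_{v_i}\setminus\{e\}$ is \emph{reduced} if, whenever $i<j$ and $v_i=v_j$, there is $l$ with $i<l<j$ and $v_l\notin\st(v_i)$. A shortest word representing an element is reduced. Hence a homomorphism on $\gp$ is injective if it kills no non-empty reduced word.

A \emph{weak $n$-frame} is defined like an $n$-frame, except that $J_vI_w$ may also vanish when $v\neq w$ are not adjacent.

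\begin{lemma}\label{lem:frames}
The following hold over every domain.
\begin{enumerate}[(a)]
\item The direct sum of a weak $n$-frame of degree $N$ and a weak $n'$-frame of degree $N'$ is a weak $(n+n')$-frame of degree $N+N'$. It is a frame if one summand is.
\item A proper colouring of $\Gamma$ with $\chi$ colours gives a weak $n$-frame of degree $\chi n$.
\item A finite graph has a $1$-frame of degree $|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), split the coordinates into one block of size $n$ for each colour, and let $I_v$ and $J_v$ be the inclusion of, and the projection onto, the block of the colour of $v$. For (c), let $I_v$ be the standard basis column $e_v$, and let $J_v$ be the sum of the rows $e_w^{\top}$ over all $w\notin\link(v)$.
\end{proof}

This gives the inequalities $\mu_n\leq n\mu_1$ and $\mu_1\leq|V|$ stated above.

For $n\geq2$ and each vertex $v$, take indeterminates $s_{v,i},t_{v,i}$ with $2\leq i\leq n$, and define a column and a row by
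\begin{equation}\label{eq:ab}
a_v=(1,s_{v,2},\dots,s_{v,n})^{\top},\qquad
b_v=\Bigl(-\sum_{i\geq2}s_{v,i}t_{v,i},\ t_{v,2},\dots,t_{v,n}\Bigr).
\end{equation}
Note that $b_va_v=0$.

\begin{lemma}\label{lem:generic}
Let $R$ be a domain and $X\in\Mat_n(R)$. If $X$ is not scalar, then $b_vXa_v\neq0$. If $X\neq0$ and $v\neq w$, then $b_vXa_w\neq0$.
\end{lemma}

\begin{proof}
We have $b_vXa_v=\sum_{i\geq2}t_{v,i}\bigl((Xa_v)_i-s_{v,i}(Xa_v)_1\bigr)$. If this vanishes, then $(Xa_v)_i=s_{v,i}(Xa_v)_1$ for all $i\geq2$. The quadratic terms give $X_{1j}=0$ for $j\geq2$, and the other terms give $X=X_{11}\cdot1$. For $v\neq w$, the polynomials $(b_v)_i(a_w)_j$ have coefficients $\pm1$ and no two share a monomial. So they are linearly independent over $R$.
\end{proof}

In Section \ref{sec:places} we use standard facts on function fields in one variable. The ground field is arbitrary. See \cite[Chapter 1]{Sti} for (a) and for Riemann's inequality, which gives (b), and \cite[Corollary 13.13]{Eis} for the finiteness in (c).

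\begin{fact}\label{fact:ff}
Let $K/F$ be a finitely generated field extension of transcendence degree one.
\begin{enumerate}[(a)]
\item An element transcendental over $F$ has finitely many zeros and poles among the places of $K/F$, and at least one of each. A non-zero element algebraic over $F$ has none.
\item Given a place $\eta$ and a finite set $\Sigma$ of other places, some transcendental element has $\eta$ as its only pole and vanishes on $\Sigma$.
\item If $y$ is transcendental, the integral closure of $F[y]$ in $K$ consists of the elements whose poles are among those of $y$. It is a free $F[y]$-module of finite rank, and its maximal ideals correspond to the places which are not poles of $y$.
\end{enumerate}
\end{fact}

\section{Chains and frames}

In this section we turn frames into faithful representations. The first step is a criterion for faithfulness. The greedy choice in its proof is adapted from the choice of an optimal cycle in \cite[Section 3]{BN}.

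\begin{lemma}\label{lem:chains}
Let $S$ be a domain and let $\tau_v$, for $v\in V$, be indeterminates. Let $\rho_v\colon G_v\to\GL_N(S[\tau_v])$ be homomorphisms, and put $Z_g=\rho_v(g)-1$ for $g\in G_v$. Assume that for all non-trivial $g\in G_v$ and $h\in G_w$:
\begin{enumerate}[(a)]
\item $Z_gZ_h=0$ if $\{v,w\}\in E$;
\item $Z_g$ has degree two in $\tau_v$, with leading coefficient $x_gy_g$, where $x_g$ is a non-zero column and $y_g$ a non-zero row over $S$;
\item $y_gx_h\neq0$ if $w\notin\st(v)$.
\end{enumerate}
Then the $\rho_v$ extend to a faithful representation $\rho$ of $\gp$ over $S[\tau_v:v\in V]$.
\end{lemma}

\begin{proof}
By (a), the images of adjacent vertex groups commute, so $\rho$ exists. Let $g=g_1\cdots g_m$ be a non-empty reduced word. For $C=\{i_1<\dots<i_q\}\subseteq\{1,\dots,m\}$ put $Z_C=Z_{g_{i_1}}\cdots Z_{g_{i_q}}$, so that
\begin{equation}\label{eq:expand}
\rho(g)-1=\sum_{C\neq\emptyset}Z_C .
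\end{equation}
Let $\prec$ be the transitive closure of the relation ``$i<j$ and $v_j\notin\link(v_i)$''. By (a), $Z_C=0$ unless $C$ is a chain for $\prec$.

List the vertices occurring in the word as $u_1,\dots,u_r$. Each set $L_j=\{i:v_i=u_j\}$ is a chain. Put $C_0=\emptyset$ and
\[
C_j=C_{j-1}\cup\{i\in L_j: i\text{ is comparable with every element of }C_{j-1}\}.
\]
Then $C_r$ is a maximal chain. Let $C\neq C_r$ be another chain, and let $j$ be least with $C\cap L_j\neq C_r\cap L_j$. Then $C$ contains $C_{j-1}$, so $C\cap L_j\subsetneq C_r\cap L_j$. Hence $Z_C$ has degree less than $2|C_r\cap L_j|$ in $\tau_{u_j}$. It follows that only the term $Z_{C_r}$ of \eqref{eq:expand} contributes to the monomial $\prod_j\tau_{u_j}^{2|C_r\cap L_j|}$. If $h_1,\dots,h_q$ are the letters indexed by $C_r$, in order, then the coefficient of this monomial is
\begin{equation}\label{eq:coefficient}
x_{h_1}(y_{h_1}x_{h_2})\cdots(y_{h_{q-1}}x_{h_q})\,y_{h_q}.
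\end{equation}

Let $i\prec i'$ be consecutive in $C_r$. By maximality there is no $l$ with $i\prec l\prec i'$. Thus $v_{i'}\notin\link(v_i)$. Also $v_{i'}\neq v_i$, since otherwise reducedness would supply such an $l$. By (c), every scalar in \eqref{eq:coefficient} is non-zero. As $S$ is a domain, the matrix \eqref{eq:coefficient} is non-zero, and $\rho(g)\neq1$.
\end{proof}

The next construction is a block version of the Tits representation of a right-angled Coxeter group. As in the classical treatment of free products, each vertex group is first conjugated by a generic matrix.

\begin{proposition}\label{prop:upper}
Let $R$ be a domain and $n\geq2$. Suppose that $\Gamma$ has an $n$-frame of degree $N$ over $R$, and that every $G_v\leq\GL_n(R)$ is scalar-free. Then $\gp$ embeds in $\GL_N(R[\ut])$, where $\ut$ consists of $2n-1$ variables for each vertex.
\end{proposition}

\begin{proof}
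Let $S$ be the polynomial ring over $R$ in the variables of \eqref{eq:ab}. The matrix $T_v=1+\tau_va_vb_v$ has inverse $1-\tau_va_vb_v$. Define
\begin{equation}\label{eq:rho}
\rho_v(g)=1+I_vT_v(g-1)T_v^{-1}J_v\qquad(g\in G_v).
\end{equation}
This is a homomorphism because $J_vI_v=1$. Condition (a) of Lemma \ref{lem:chains} holds because $J_vI_w=0$ on edges. For $g\neq e$, the polynomial $f_g=b_v(g-1)a_v$ is non-zero by Lemma \ref{lem:generic}. The coefficient of $\tau_v^2$ in \eqref{eq:rho} is $x_gy_g$, where
\[
x_g=-I_va_vf_g,\qquad y_g=b_vJ_v .
\]
Both are non-zero, since $J_vI_v=1$. This gives (b). If $w\notin\st(v)$ and $h\in G_w\setminus\{e\}$, then $y_gx_h=-b_v(J_vI_w)a_wf_h\neq0$ by Lemma \ref{lem:generic}. This gives (c).
\end{proof}

\begin{remark}
By Lemma \ref{lem:frames}, a finite graph with chromatic number $\chi$ has an $(n+1)$-frame of degree $\chi n+|V|$ over every domain. So Proposition \ref{prop:upper} gives the theorem of \cite{BN}, in this degree, for arbitrary subgroups of $\GL_n(R)$.
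\end{remark}

\section{Ranks and degrees}

We now go in the opposite direction, and extract frames from faithful representations. This leads to Theorems \ref{thm:degree} and \ref{thm:infinite}.

Fix $n\geq2$ and a prime $\ell\neq p$ with $\ell\equiv1\pmod n$. Let $H=U\rtimes Q$, where $U=\Z/\ell$ and $Q$ is the subgroup of order $n$ of $\mathrm{Aut}(U)$. Over an algebraically closed field of characteristic $p$, the group $Q$ permutes the non-trivial characters of $U$ freely. Inducing one of them to $H$ gives a representation of degree $n$. Its kernel meets $U$ trivially, so it centralizes $U$ and is therefore trivial. Its image is scalar-free, because $H$ has trivial centre.

\begin{proposition}\label{prop:lower}
Suppose that the graph product over $\Gamma$ of copies $H_v=U_v\rtimes Q_v$ of $H$ has a faithful representation $\rho$ of degree $N<n^2$ in characteristic $p$. Then $\mu_n\leq N$.
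\end{proposition}

\begin{proof}
We may assume that the field $K$ is algebraically closed. The idempotent
\[
P_v=1-\frac1\ell\sum_{u\in U_v}\rho(u)
\]
projects onto the sum of the eigenspaces of $U_v$ with non-trivial character. It is non-zero by faithfulness. As $Q_v$ permutes these eigenspaces freely, its rank $m_v$ is at least $n$.

Let $\{v,w\}\in E$. Then $P_vP_w$ projects onto the sum of the eigenspaces of $U_v\times U_w$ whose character is non-trivial on both factors. These are permuted freely by $Q_v\times Q_w$. So the rank of $P_vP_w$ is a multiple of $n^2>N$, and $P_vP_w=0$.

Let $w\notin\st(v)$, and suppose that $P_vP_w=0$. Then $U_v$ acts trivially on the image $Y$ of $P_w$, while $U_w$ preserves $Y$ and acts trivially on $K^N/Y$. Thus $\langle U_v,U_w\rangle$ acts on each of $Y$ and $K^N/Y$ through a cyclic group, and its image under $\rho$ is metabelian. This is impossible, as $U_v\ast U_w$ contains a non-abelian free group for $\ell\geq3$. Hence $P_vP_w\neq0$.

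Factor $P_v=I_vJ_v$, where $I_v$ has $m_v$ columns and $J_vI_v=1$. For $v\neq w$ we have shown that $J_vI_w=0$ exactly on edges. To reduce $m_v$ to $n$, take matrices $\alpha_v$ and $\beta_v$ of sizes $m_v\times n$ and $n\times m_v$ whose entries are independent indeterminates. Over the resulting field of rational functions, $\beta_v\alpha_v$ is invertible, and $\beta_vX\alpha_w\neq0$ for every non-zero matrix $X$ over $K$. So the matrices $I_v\alpha_v$ and $(\beta_v\alpha_v)^{-1}\beta_vJ_v$ form an $n$-frame of degree $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
For (1), apply Proposition \ref{prop:upper} over an extension of $k$ carrying an $n$-frame of degree $\mu_n$. Part (2) is Proposition \ref{prop:lower}. If $n\geq\mu_1$, then $\mu_n\leq n\mu_1\leq n^2$, so the two bounds agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
For finite $\Gamma$, the existence of an $n$-frame of given degree is expressed by finitely many polynomial equations and inequations over $\Z$. By the Nullstellensatz, $\mu_n=\mu_n(\Gamma;0)$ is attained over $\C$. A field of rational functions over $\C$ in finitely many variables embeds in $\C$. So Proposition \ref{prop:upper} gives $d_n\leq\mu_{n+1}$.

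Let $h_n$ be the least degree of a weak $n$-frame over $\C$. For $n\geq\max\{2,|V|\}$, Theorem \ref{thm:degree} and Lemma \ref{lem:frames} give
\[
h_n\leq\mu_n\leq d_n\leq\mu_{n+1}\leq h_n+|V| .
\]
This proves the inequalities. The sequence $h_n$ is subadditive, so $h_n/n$ converges to its infimum. That infimum is $\mathcal H_f(\overline\Gamma;\C)$ by \cite[Section 2.1]{BC}, where weak $n$-frames of degree $N$ are called $(N,n)$-representations of $\overline\Gamma$.

The idempotents $I_vJ_v$ on a clique are pairwise orthogonal and of rank $n$. Thus $\omega n\leq h_n\leq\chi n$, where $\omega$ is the clique number, and this settles perfect graphs. The pentagon is self-complementary, and its value $5/2$ is given in \cite[Proposition 4]{BC}.
\end{proof}

\begin{remark}
Let $\Gamma$ be a finite tree other than a star, and let $p=0$. There are pairwise non-proportional unit vectors in $\mathbb R^3$, indexed by $V$, which are orthogonal exactly on edges. Indeed, when a leaf is attached, its vector need only lie in a given plane and avoid finitely many lines. So $\mu_1\leq3$, and $\mu_n\leq2(n-1)+3$ by Lemma \ref{lem:frames}. On the other hand, $\Gamma$ contains an induced path $a,b,c,d$. In a frame of degree at most $2n$, the idempotents $P_v=I_vJ_v$ would satisfy $P_a=1-P_b=P_c$. Then $P_aP_d=P_cP_d=0$, which is not allowed. Hence $\mu_n=2n+1$, and this degree is optimal for $n\geq3$.
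\end{remark}

In the next proof, applying a generic linear form to commutators is the device used for right-angled Artin groups in \cite{Kob}. For general vertex groups we must also control the diagonal.

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Assume (i) and (ii). Choose $n\geq2$ and a field $k$ containing the $c_{vw}$, such that every $G_v$ is a scalar-free subgroup of $\GL_n(k)$ and every additive $G_v$ has an embedding $\theta_v\colon G_v\to(k,+)$. Write $c_{vw}=j_vi_w$, with rows $j_v$ and columns $i_w$ of a fixed finite length. Appending the entries $(1,0)$ to each column and $(0,1)$ to each row, we may assume that they are all non-zero. Rescale the rows so that $c_{vv}=1$ when $G_v$ is not additive. Put $I_v=i_v\otimes1_n$ and $J_v=j_v\otimes1_n$, so that $J_vI_w=c_{vw}1_n$.

If $G_v$ is not additive, define $\rho_v$ by \eqref{eq:rho}. If it is additive, put
\[
\rho_v(g)=1+\tau_v^2\,\theta_v(g)\,I_va_vb_vJ_v .
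\]
This is a homomorphism because $b_vJ_vI_va_v=c_{vv}b_va_v=0$. In both cases $Z_g$ begins with the factor $I_v$ and ends with the factor $J_v$. In both cases, for $g\neq e$, we may take $y_g=b_vJ_v$ and take $x_g$ to be a non-zero multiple of $I_va_v$. Since $b_vJ_vI_wa_w=c_{vw}b_va_w\neq0$ for $w\notin\st(v)$, Lemma \ref{lem:chains} shows that $\gp$ is linear.

\smallskip
Conversely, let $\gp\leq\GL_N(K)$ with $K$ algebraically closed of characteristic $p$. Then (i) holds. For each $v$, choose a basis of the linear span of $G_v$ in $\Mat_N(K)$. Let $X_v$ and $Y_v$ be linear combinations of this basis, and let $\Lambda$ be an $N\times N$ matrix, where all coefficients and entries are independent indeterminates. Put
\[
c'_{vw}=\mathrm{tr}\bigl(\Lambda(X_vY_w-Y_wX_v)\bigr).
\]
This is bilinear in $X_v$ and $Y_w$, so $c'$ has rank at most $N^2$. Moreover $c'_{vw}=0$ if and only if $G_v$ and $G_w$ commute elementwise. So $c'$ satisfies (ii), except at the diagonal entries indexed by
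\[
W=\{v\in V:G_v\text{ is abelian and not additive}\}.
\]

For $v\in W$, the group $G_v$ contains a diagonalizable element $g_v\neq e$. If $p=0$, take a non-trivial element of finite order. If $p>0$, then $G_v$ is not a $p$-group, and we take $h^{p^N}$ for some $h$ whose order is not a power of $p$. Fix a set $\Omega\subseteq K$ of size $N$. Let $\sigma_v$ be a diagonalizable matrix with the same eigenspaces as $g_v$ and with eigenvalues in $\Omega$. Then $\sigma_v$ and $g_v$ have the same centralizer, so
\[
\st(v)=\{w\in V:G_w\text{ commutes with }\sigma_v\}.
\]
As $\Gamma$ has no twins, the matrices $\sigma_v$ are pairwise distinct.

Let $\mathcal F$ be the finite set of monic polynomials in $K[z]$ of degree $N$, other than $z^N$, with all roots in $\Omega-\Omega$. If $v,w\in W$ are adjacent, then $\sigma_v$ and $\sigma_w$ commute. So $\sigma_v-\sigma_w$ is non-zero and diagonalizable, and its characteristic polynomial lies in $\mathcal F$. Put
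\[
c''_{vw}=\prod_{f\in\mathcal F}\bigl(\det(z-\sigma_v+\sigma_w)-f(z)\bigr)\quad\text{for }v,w\in W,
\]
and $c''_{vw}=0$ otherwise. Then $c''$ vanishes on edges, and $c''_{vv}\neq0$ for $v\in W$. It has finite rank, because on $W\times W$ it is a fixed polynomial in the entries of $\sigma_v$ and $\sigma_w$. With one more indeterminate $z'$, the matrix $c=c'+z'c''$ satisfies (ii).
\end{proof}

\section{Places and cliques}\label{sec:places}

In this section all rings are commutative. The proof of Theorem \ref{thm:ring} has two parts. We first embed $R$ as a discrete subring of a matrix ring over $R$ itself. We then combine discrete groups along a graph. Given an absolute value, $\|X\|$ denotes the largest absolute value of an entry of a matrix $X$.

\begin{proposition}\label{prop:discrete}
Let $A\subseteq R$ be as in Theorem \ref{thm:ring}, and let $K$ be the fraction field of $R$. There are an absolute value on $K$ defined by a discrete valuation, an element $\pi\in R$ with $|\pi|>1$, and a unital ring homomorphism $\varphi\colon R\to\Mat_m(R)$ such that $\|\varphi(r)\|\geq1$ for all $r\neq0$.
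\end{proposition}

\begin{proof}
Adjoin all but one element of a transcendence basis of $K$ to the fraction field of $A$. This gives a subfield $F\supseteq A$ over which $K$ is finitely generated of transcendence degree one. Let $r_1,\dots,r_q$ generate $R$ over $A$, and let $S$ be the set of their poles. It is finite and non-empty. For $s\in S$, choose $y_s\in K$ whose only pole is $s$. The set of poles of $y=\sum_sy_s$ is $S$. Let $B$ be the integral closure of $F[y]$ in $K$. By Fact \ref{fact:ff}, it contains $R$ and every $y_s$. Let $|\cdot|$ be an absolute value of $K$ belonging to some place in $S$. It is trivial on $F$, and some $\pi\in R$ has $|\pi|>1$.

\smallskip
\emph{Step 1. There is an $F$-algebra homomorphism $\Phi\colon B\to\Mat_m(K[u])$, with $u$ transcendental over $K$, such that:
\begin{enumerate}[(a)]
\item $\Phi(b)|_{u=0}$ is upper triangular, with all diagonal entries equal to $b$;
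\item if $b$ is transcendental over $F$, then some coefficient of the characteristic polynomial of $\Phi(b)$ is a non-constant polynomial in $u$.
\end{enumerate}}

Let $\mathfrak m$ be the kernel of the multiplication map $B\otimes_FK\to K$. Choose a minimal prime $\mathfrak p\subseteq\mathfrak m$ of $B\otimes_FK$, and put $D=(B\otimes_FK)/\mathfrak p$. We regard $D$ as a $K$-algebra through the second factor, and write $b'$ for the image of $b\otimes1$. Thus $b'-b\in\mathfrak m/\mathfrak p$ for all $b\in B$.

If $b$ is transcendental over $F$, then $B$ is torsion-free, hence flat, over $F[b]$. So $B\otimes_FK$ is torsion-free over $K[b\otimes1]$. A minimal prime consists of zero divisors, so $\mathfrak p\cap K[b\otimes1]=0$. That is, $b'$ is transcendental over $K$.

The domain $D$ is finite over $K[y']$, so its fraction field $L$ is a function field in one variable over $K$. Choose a valuation ring of $L$ that contains $D$ and whose maximal ideal contains $\mathfrak m/\mathfrak p$. As $y'-y\neq0$, this defines a place $\eta$ of $L/K$. It is not a pole of $y'$. By Fact \ref{fact:ff}(b), some transcendental $z\in L$ has $\eta$ as its only pole and vanishes at all poles of $y'$. Put $u=1/z$, and let $\mathcal O$ be the integral closure of $K[u]$ in $L$. By Fact \ref{fact:ff}(c), $\mathcal O$ is free of some finite rank $m$ over $K[u]$. It contains $y'$, and hence $D$. We let $\Phi(b)$ be the matrix of multiplication by $b'$ on $\mathcal O$, in a basis chosen as follows.

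Since $\eta$ is the only zero of $u$, the finite-dimensional $K$-algebra $\mathcal O/u\mathcal O$ is local. Its maximal ideal is nilpotent and contains every $b'-b$. Choose a $K$-basis in which this ideal acts by strictly upper triangular matrices. It lifts to a $K[u]$-basis of $\mathcal O$, because any basis of $\mathcal O$ can be changed by an element of $\GL_m(K)$. This gives (a). If (b) failed for some $b$, the Cayley--Hamilton theorem would make $b'$ algebraic over $K$, which it is not.

\smallskip
\emph{Step 2. Clearing denominators.}
Let $h\in R\setminus\{0\}$ be a common denominator of the entries of the matrices $\Phi(r_i)|_{u=0}$. Replace $\Phi$ by $\Delta^{-1}\Phi\Delta$, where $\Delta=\mathrm{diag}(h,h^2,\dots,h^m)$. This multiplies each entry above the diagonal by a positive power of $h$. By (a), the matrices $\Phi(r_i)|_{u=0}$ now lie in $\Mat_m(R)$. Let $h'\in R\setminus\{0\}$ be a common denominator of all coefficients of all entries of the $\Phi(r_i)$. For $u_0\in h'R$, the homomorphism
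\[
\varphi=\Phi|_{u=u_0}\colon B\to\Mat_m(K)
\]
sends each $r_i$ into $\Mat_m(R)$. It sends $a\in A$ to $a\cdot1$. Hence $\varphi(R)\subseteq\Mat_m(R)$.

\smallskip
\emph{Step 3. Discreteness.}
Extend $|\cdot|$ to an algebraic closure $\overline K$, and take $u_0=h'\pi^j$ with $j$ large. By (b), for every $s\in S$ the characteristic polynomial of $\varphi(y_s)$ has a coefficient of absolute value greater than $1$. So it has a root of absolute value greater than $1$. Triangularize the commutative algebra $\varphi(B)$ over $\overline K$. A suitable diagonal entry gives an $F$-algebra homomorphism $\psi_s\colon B\to\overline K$ such that $|\psi_s(y_s)|>1$ and $\psi_s(b)$ is an eigenvalue of $\varphi(b)$ for all $b$.

As $|\cdot|$ is trivial on $F$, the element $\psi_s(y_s)$ is transcendental over $F$. Quotients of $B$ by non-zero ideals are finite-dimensional over $F$, so $\psi_s$ is injective and extends to $K$. The absolute value $|\psi_s(\cdot)|$ defines a place of $K/F$ which is a pole of $y_s$. This place must be $s$.

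Now let $r\in R\setminus\{0\}$. Either $r$ has a pole, which lies in $S$, or $r$ has no zeros. In both cases there is $s\in S$ at which $r$ does not vanish, so $|\psi_s(r)|\geq1$. By the ultrametric inequality, every eigenvalue of a matrix $X$ has absolute value at most $\|X\|$. Hence $\|\varphi(r)\|\geq1$.
\end{proof}

For free products, the next proposition is due to Tsouvalas \cite{Tso}, who also uses a form $\sum_j\pi^jX_j^q$ to prevent cancellation. To handle commuting vertex groups we use a module graded by the cliques of $\Gamma$. The cliques play the role that descent sets play in the $W$-graphs of Kazhdan and Lusztig \cite{KL}.

\begin{proposition}\label{prop:cliques}
Let $R$ be a subring of a discretely valued field, containing an element $\pi$ with $|\pi|>1$. Let $\Gamma$ be finite. Suppose that each $G_v\leq\GL_n(R)$ satisfies $\|g-1\|\geq1$ for all $g\in G_v\setminus\{e\}$. Then $\gp$ is linear over $R$.
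\end{proposition}

\begin{proof}
On a free $R$-module whose basis vectors $\varepsilon$ have positive weights $\mathrm{wt}(\varepsilon)$, we use the ultrametric norm $\|\sum r_\varepsilon\varepsilon\|=\max\mathrm{wt}(\varepsilon)|r_\varepsilon|$. Tensor products receive product weights. So the norm of a pure tensor is the product of the norms of its factors.

\smallskip
\emph{Step 1. A module for the vertex groups.}
Put $d=n^2$, and let $E_0,\dots,E_{d-1}$ be the standard basis of $\Mat_n(R)$. The group $\GL_n(R)$ acts on $\Mat_n(R)\oplus R$ by $g(X,r)=(gX+r(g-1),r)$. Normalize the valuation to have integer values, fix an integer $q>d\,|\mathrm{val}(\pi)|$, and put
\[
M=(\Mat_n(R)\oplus R)^{\otimes q},\qquad o=(0,1)^{\otimes q},\qquad \gamma(g)=\pi^d(go-o).
\]
Then $\gamma(gh)=\gamma(g)+g\gamma(h)$. In the standard basis of $M$, give $E_j^{\otimes q}$ the weight $|\pi|^j$, and give the other vectors weight $1$. Let $\lambda\colon M\to R$ be the linear form sending $E_j^{\otimes q}$ to $\pi^j$ and the other basis vectors to $0$. It has operator norm at most $1$.

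Let $g$ be a non-trivial element of a vertex group. Write $g-1=\sum_jX_jE_j$ and $\xi=\|g-1\|\geq1$. The non-zero coordinates of $go-o$ are monomials of degree at most $q$ in the $X_j$, and the coordinate at $E_j^{\otimes q}$ is $X_j^q$. The non-zero terms of $\sum_j\pi^jX_j^q$ have valuations that are distinct modulo $q$. Therefore
\begin{equation}\label{eq:beta}
\beta(g):=\|\gamma(g)\|=|\pi|^d\max_j|\pi^jX_j^q|=|\lambda(\gamma(g))|,\qquad \beta(g)\geq|\pi|^d\xi^q>1 .
\end{equation}
The matrix of $g$ on $M$ has entries of absolute value at most $\xi^q$, and the weights lie between $1$ and $|\pi|^{d-1}$. So $g$ has operator norm at most $|\pi|^{d-1}\xi^q<\beta(g)$ on $M$. The same bound holds when $g$ acts on one factor of a tensor product.

\smallskip
\emph{Step 2. A module for the graph product.}
Take a copy $M_v$ of $M$ for each vertex. For each clique $\sigma\subseteq V$ put $M_\sigma=\bigotimes_{v\in\sigma}M_v$, with factors indexed by the vertices, and with $M_\emptyset=R$. The direct sum $\mathcal M$ of all the $M_\sigma$ is a free $R$-module of finite rank. For $v\notin\sigma$, let $\kappa_v\colon M_\sigma\to M_{\sigma\cap\link(v)}$ apply $\lambda$ to every factor indexed by $\sigma\setminus\link(v)$. For $g\in G_v$, define operators $D_g$ and $Y_g$ on $\mathcal M$ by the following rules for $x\in M_\sigma$:
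\begin{itemize}
\item if $v\in\sigma$, then $D_g$ acts by $g$ on the factor $M_v$, and $Y_gx=0$;
\item if $v\notin\sigma$, then $D_gx=x$, and $Y_gx=\gamma(g)\otimes\kappa_v(x)\in M_{\{v\}\cup(\sigma\cap\link(v))}$.
\end{itemize}
Put $\rho(g)=D_g+Y_g$. Then $\rho(e)=1$, and for $g,h\in G_v$ we have
\[
D_gD_h=D_{gh},\qquad Y_gY_h=0,\qquad Y_gD_h+D_gY_h=Y_g+D_gY_h=Y_{gh}.
\]
So $\rho$ is a representation of $G_v$.

Let $g\in G_v$ and $h\in G_w$ with $\{v,w\}\in E$. The operators $D_h$ and $Y_h$ neither create, remove nor alter a factor $M_v$. So they commute with $D_g$, and likewise $D_h$ commutes with $Y_g$. Both $Y_gY_h$ and $Y_hY_g$ vanish on $M_\sigma$ if $\sigma$ contains $v$ or $w$. Otherwise both apply $\lambda$ to the factors outside $\link(v)\cap\link(w)$ and tensor the result with $\gamma(g)\otimes\gamma(h)$. Thus $\rho(g)$ and $\rho(h)$ commute, and $\rho$ extends to $\gp$.

\smallskip
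\emph{Step 3. Faithfulness.}
Let $g=g_1\cdots g_m$ be a non-empty reduced word, and let $\mathbf 1$ be the element $1$ of $M_\emptyset$. Let $\Theta_i$ be the set of $j\geq i$ such that $v_l\in\link(v_j)$ for all $l$ with $i\leq l<j$. By descending induction on $i$,
\[
Y_{g_i}\cdots Y_{g_m}\mathbf 1=\prod_{j\geq i,\ j\notin\Theta_i}\lambda(\gamma(g_j))\cdot\bigotimes_{j\in\Theta_i}\gamma(g_j)\ \in\ M_{\{v_j\,:\,j\in\Theta_i\}}.
\]
Indeed, reducedness gives $v_{i-1}\neq v_j$ for all $j\in\Theta_i$, so $Y_{g_{i-1}}$ acts on this vector by the second rule. By \eqref{eq:beta}, the vector $Y_{g_1}\cdots Y_{g_m}\mathbf 1$ has norm exactly $\prod_i\beta(g_i)$.

By Step 1, the operator norm of $Y_{g_i}$ is at most $\beta(g_i)$, and that of $D_{g_i}$ is less than $\beta(g_i)$. So every other term in the expansion of $(D_{g_1}+Y_{g_1})\cdots(D_{g_m}+Y_{g_m})\mathbf 1$ has smaller norm. By the ultrametric inequality, $\|\rho(g)\mathbf 1\|=\prod_i\beta(g_i)>1=\|\mathbf 1\|$. Hence $\rho(g)\neq1$.
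\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Choose $n$ such that every $G_v$ embeds in $\GL_n(R)$. Apply the homomorphism $\varphi$ of Proposition \ref{prop:discrete} to each entry. This gives a homomorphism $\GL_n(R)\to\GL_{nm}(R)$ with $\|\varphi(g)-1\|\geq1$ for all $g\neq1$. In particular it is injective, and Proposition \ref{prop:cliques} applies to the images of the $G_v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
Let $R_0\subseteq R$ be the subring generated by a transcendental element and by the entries of finite symmetric generating sets of the vertex groups. Theorem \ref{thm:ring} applies to $R_0$, with $A$ the prime ring. So $\gp$ is linear over $R_0$, and hence over $R$. If instead $R$ is algebraic over $\F_p$, then every $\GL_N(R)$ is locally finite. In that case $\Z/2$ is linear over $R$, but $\Z/2\ast\Z/2$ is not.
\end{proof}

\end{document}
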